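\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Xmax}{\overline{X}}
\newcommand{\Xmin}{\underline{X}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Larger asexual populations can adapt more slowly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the speed of adaptation of an asexual population is not monotone in its size, even if all mutations are beneficial and their effects add.
The setting is the Moran model of Yu, Etheridge and Cuthbertson with several effect sizes.
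We give examples in which enlarging the population, raising the mutation rate, or adding new classes of beneficial mutations each lowers the long-run speed by a fixed fraction.
The last of these contradicts a comparison principle used in the theory of clonal interference.
The proof computes the speed to second order in a regime of almost synchronised sweeps and finds a downward jump.
A class of very rare, large mutations carries the computation over to infinite time at fixed population size.
\end{abstract}

\section{Introduction}

\paragraph{Mutation supply and the speed of adaptation}
Without recombination, beneficial mutations in different lineages compete, and most of them are lost.
This is known as clonal interference.
Since the work of Gerrish and Lenski \cite{GL98}, a central question has been how the speed of adaptation depends on the population size $N$ and on the supply of mutations.
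The classical approximations \cite{GL98,Wil04,DF07,RBW08} predict diminishing returns: more individuals or more mutations help, but less and less.
For a single effect size, there are rigorous lower and upper bounds on the growth of the speed as $N\to\infty$ \cite{YEC10,Kel13}, and sharp asymptotics when the parameters scale suitably with $N$ \cite{Sch17}.
These results do not compare two given population sizes or two given mutation rates.

That the returns are at least never negative is usually taken for granted when fitness effects are additive.
Desai and Fisher \cite{DF07} use this explicitly.
In their discussion of a model with three classes of mutations, they bound its speed from below by the speeds of its sub-models, on the ground that the full model has more beneficial mutations.
We are not aware of a proof of such a comparison, or of a counterexample.
The obvious coupling fails, because an additional mutant raises the mean fitness and so slows down all other lineages.

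Small populations are known to have an advantage on some rugged fitness landscapes, where large ones get trapped at local optima \cite{HR09,JKP11}.
Other counterintuitive effects have been proved for general landscapes on finite mutation graphs \cite{CKS21}.
In the additive model there are no local optima, and every individual has access to the same mutations for ever.

\paragraph{A downward jump of the speed}
We prove that monotonicity nevertheless fails in the additive model.
It fails in the population size, in the overall mutation rate and in the set of available mutations.
The statements concern the almost sure speed as $t\to\infty$ in a finite population.

We take mutation rates that are negative powers of $N$.
In this regime, the logarithms of the family sizes are close to piecewise linear functions.
This description is due to Durrett and Mayberry \cite{DM11} and has been developed in \cite{BCS19,CMT21,CKS21}; see \cite{HGSTW24} for its counterpart with rarer mutations.
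We use three effect sizes that are close to each other.
The sweeps then come in well separated rounds, and one round determines the next through an explicit recursion.
The limit theorems just cited concern a bounded number of sweeps, whereas we need polynomially many.
We therefore prove the required estimates from scratch, with polynomial error probabilities.

\paragraph{Outline}
Section~\ref{sec:model} defines the model, states the results and explains the mechanism.
Section~\ref{sec:growth} collects upper and lower bounds on the growth of families.
In Section~\ref{sec:round} we follow the population through one round of sweeps, and in Section~\ref{sec:cycle} we iterate this to compute the speed over long finite times.
Section~\ref{sec:longrun} passes to infinite time and completes the proofs.

\section{Model and main results}\label{sec:model}

\subsection{The Moran model with additive selection}

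\begin{defin}[The model]
Let $N\ge2$ and $\gamma>0$, and let $\nu$ be a finite measure on $(0,\infty)$ with finite first moment.
The state $X(t)\in\mathbb{R}^N$ lists the fitnesses of $N$ individuals and evolves as follows.
\begin{enumerate}[label=\roman*)]
\item \emph{Mutation.} The fitness of each individual increases by $y$ at rate $\nu(\mathrm{d}y)$.
\item \emph{Resampling.} For each ordered pair $(i,i')$, an offspring of $i$ replaces $i'$ at rate $\gamma/N$.
\item \emph{Selection.} For each ordered pair $(i,i')$, an offspring of $i$ replaces $i'$ at rate $(X_i-X_{i'})^+/N$.
\end{enumerate}
\end{defin}

This is the model of \cite{YEC10}, with a general distribution of beneficial effects and with time scaled so that their selection coefficient is $1/\gamma$.
We write $m$, $\Xmax$ and $\Xmin$ for the mean, largest and smallest fitness, and $n_x$ for the number of individuals of fitness at least $x$.
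Note that $\Xmin$ never decreases.

\begin{lem}[The speed]\label{lem:speed}
There is a constant $v(N,\nu)<\infty$ such that, from every initial state, $m(t)/t$, $\Xmax(t)/t$ and $\Xmin(t)/t$ converge almost surely to $v(N,\nu)$.
\end{lem}
\begin{proof}
The argument is that of \cite[Section 4]{YEC10}.
At the start of a unit time interval, choose a fittest individual.
With a positive probability that does not depend on the state, the interval contains no mutation, and its only resampling events are one from the chosen individual to each of the others.
The population is then monomorphic at the end of the interval.
Thus the integer times at which it is monomorphic are regeneration times whose spacings have exponential tails.
Within a cycle, all fitnesses exceed the common initial value by at most the sum of the mutational effects in that cycle.
The renewal reward theorem gives the claim.
\end{proof}

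\subsection{Main results}

\paragraph*{Failure of monotonicity}

\begin{theo}\label{theo:main}
There is a constant $c_0>0$ with the following property.
For every $\gamma>0$ and all sufficiently large $N$, there is a measure $\nu$ on $(0,\infty)$ with four atoms such that
\begin{enumerate}
\item $v(N',\nu)\le(1-c_0)\,v(N,\nu)$ for some $N'>N$;
\item $v(N,\lambda\nu)\le(1-c_0)\,v(N,\nu)$ for some $\lambda>1$;
\item $v(N,\nu)\le(1-c_0)\,v(N,\nu_0)$, where $\nu_0$ is the restriction of $\nu$ to two of its atoms.
\end{enumerate}
\end{theo}

In particular, there are cases in which one additional individual strictly lowers the speed.

\paragraph*{The speed to second order}
Theorem~\ref{theo:main} follows from an expansion of the speed for a specific family of measures.
Throughout, $\ell:=\log N$, and $\eps$ is the reciprocal of a large integer.

\begin{defin}[Admissible measures]\label{def:adm}
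Let $\cC=\{1,2,3\}$ or $\cC=\{3\}$, and let $0<|\theta|\le1/10$. Put
\[
(w_1,w_2,w_3)=(0,7,12),\qquad (D^0_1,D^0_2,D^0_3)=(8,2,1).
\]
We call $\nu=\sum_{c\in\cC}U_c\delta_{y_c}$ \emph{admissible} for $(N,\eps,\theta)$ if
\[
y_c=1+\eps w_c,\qquad U_c=N^{-1+\eps D_c},\qquad |D_c-D_c^0-\theta|\le\eps\qquad(c\in\cC).
\]
To such a measure we associate
\[
V:=\begin{cases}
21+2\theta&\text{if }\cC=\{1,2,3\}\text{ and }\theta<0,\\
20+2\theta&\text{if }\cC=\{1,2,3\}\text{ and }\theta>0,\\
26+2\theta&\text{if }\cC=\{3\}.
\end{cases}
\]
A population is \emph{nearly monomorphic at $x$} if, for each $c\in\cC$, at most $NU_c$ individuals have fitness $x+y_c$, and all the remaining individuals have fitness $x$.
\end{defin}

\begin{theo}\label{theo:expansion}
There are absolute constants $C_0<\infty$ and $\eta_0\in(0,1)$ such that the following holds.
Let $0<|\theta|\le 1/10$, $\eps\le\eps_0(\theta)$, $\gamma>0$ and $N\ge N_0(\eps,\theta,\gamma)$, and let $\nu$ be admissible for $(N,\eps,\theta)$.
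\begin{enumerate}
\item Start the model with mutation measure $\nu$ from a population that is nearly monomorphic at $0$.
For each $t\in[\ell^3,N^{\eps\eta_0/3}]$, with probability at least $1-\ell^{-3}$,
\[
1+\eps V-C_0\eps^2\le\frac{\ell\,\Xmin(t)}{t}\le\frac{\ell\,\Xmax(t)}{t}\le1+\eps V+C_0\eps^2 .
\]
\item If $N^{-\eps\eta_0/4}\le R\le\ell^{-20}$ and $\ell^{15}\le Y\le\ell^{16}$, then
\[
\Big|\,\ell\, v\Big(N,\nu+\frac RN\delta_Y\Big)-1-\eps V\Big|\le 2C_0\eps^2 .
\]
\end{enumerate}
\end{theo}

Increasing $N$ or the mutation rate increases $\theta$, and $V$ drops by one as $\theta$ crosses zero.

\subsection{Discussion}\label{sec:discussion}

We first explain the mechanism informally.
All three effects are close to $1$, so a new group of mutants takes over the population about every $\ell$ time units.
Describe a member of the arriving group by a pair $(u,w)$, where its size is $N^{1+\eps u}$ at the moment of arrival and its fitness is $\eps w$ above a reference value.
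The leading family has $u=0$.

A family starts to produce mutants of class $c$ when its size reaches $1/U_c$.
This happens before the arrival if $u+D_c>0$.
Until the arrival, the new mutants grow twice as fast as their parent, so they get a head start of $N^{2\eps(u+D_c)}$.
Over the next round, their fitness gains them a further factor $N^{\eps(w+w_c)}$.
Up to a common shift, a round therefore acts by
\begin{equation}\label{eq:recursion}
(u,w)\longmapsto\big(2(u+D_c)+w+w_c,\;w+w_c\big)\qquad\text{if }u+D_c>0 .
\end{equation}
Mutants with $u+D_c<0$ appear too late to matter.

Take $\theta\approx0$ and start from the single family $(0,0)$.
Its mutants of classes $1,2,3$ have first coordinates $16,11,14$.
The frequent class~$1$ arrives first, and the fittest class~$3$ has $u=-2$.
As $D_3\approx1$, this family cannot produce another mutant of class~$3$ in time.
Its mutant of class~$1$ wins the next round, and the cycle restarts.
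The successful lineage thus alternates between classes $3$ and $1$.
With class~$3$ alone it would use class~$3$ every time, which is faster.

Now consider class~$2$, for which $D_2\approx2+\theta$.
The family with $u=-2$ produces a mutant of this class in time exactly when $\theta>0$.
This mutant is fitter than its sibling of class~$1$, but it arrives with $u=-5$.
It takes over the population for part of a round and delays the next arrival, yet its descendants are too late to win.
A larger population can produce this mutant, and is slowed down by it.

The atom at $Y$ in Theorem~\ref{theo:expansion} plays no part in this mechanism and contributes a negligible amount to the speed.
Its role is to restart the cycle before a rare fluctuation can derail it.
Part~1 of the theorem shows the loss of monotonicity with three atoms over a polynomial time horizon.

The constant $c_0$ is small and our populations are very large.
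We make no claim about the size of the effect for biologically realistic parameters, such as those of the example in \cite{DF07}.
Our examples also leave open whether the speed is monotone in $N$ when there is a single effect size, or when all mutations are deleterious.

\section{Growth of families}\label{sec:growth}

In Sections~\ref{sec:growth}--\ref{sec:cycle}, the mutation measure is admissible and $\eps$ is smaller than an absolute constant.
In particular, $1\le y_c\le2$ and $1/2\le D_c\le9$.
We fix a tolerance $\eta\in(0,1/12]$ and put
\[
\delta:=\eps\eta,\qquad \rho:=\eta+\eps .
\]
The letter $C$ denotes absolute constants.
Constants in bounds on probabilities may depend on $\gamma$, and $N$ is always large in terms of $\eps,\eta,\gamma$.
An event holds \emph{with high probability} if its probability is at least $1-N^{-\delta/2}$, uniformly in the initial states considered.
An intersection of boundedly many events of probability $1-O(\ell N^{-\delta})$ holds with high probability.

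We use the rescaled time $\tau=t/\ell$.
For a count $n(t)$, we write
\[
\ex{n}_\tau:=\log_N n(\tau\ell),\qquad b(\tau):=\frac1\ell\int_0^{\tau\ell}m(t)\,\mathrm{d}t .
\]
The first lemma bounds the upper classes $n_x$ from below.

\begin{lem}[Lower bounds]\label{lem:lower}
Let $\sigma\le2$ be a stopping time on the rescaled time scale.
Given the past at $\sigma$, each of the following holds with probability $1-O(N^{-\delta})$.
\begin{enumerate}[label=\alph*)]
\item If $\ex{n_x}_\sigma\ge2\delta$, then for all $\tau\in[\sigma,3]$,
\[
\ex{n_x}_\tau\ge\ex{n_x}_\sigma-2\delta+\big(x(\tau-\sigma)-b(\tau)+b(\sigma)\big)^+ .
\]
\item If $\ex{U_cn_x}_\sigma\ge6\delta$, there is a stopping time $\sigma'\in[\sigma,\sigma+1/\ell]$ with $\ex{n_{x+y_c}}_{\sigma'}\ge\ex{U_cn_x}_\sigma-3\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\sigma=0$. Write $n=n_x$ and
\[
\tilde\gamma:=\gamma(1-n/N),\qquad r:=\frac1N\sum_i(x-X_i)^+\ge(x-m)^+ .
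\]
Neither selection nor mutation can decrease $n$.
Hence $n$ jumps down at rate $\tilde\gamma n$ and up at rate at least $(\tilde\gamma+r)n$.
For $n\ge2$, the generator $\mathcal{L}$ therefore satisfies
\begin{equation}\label{eq:inverse}
\mathcal{L}\frac1n\le-\frac{r}{n+1}+\frac{2\gamma}{n^2-1}.
\end{equation}
Put $q=N^{-\delta/2}$. Until $n$ falls below $1/q$, the process
\[
\frac1{n(t)}\exp\Big((1-q)\int_0^tr-3\gamma qt\Big)
\]
is a non-negative supermartingale.
With probability at least $1-N^{-\delta}$, it never exceeds $N^\delta$ times its initial value.
On this event, $n$ does not fall below $1/q$ before time $3\ell$.
Moreover, $n\le N$ forces $\int_0^{3\ell}r\le3\ell$.
Thus $n(t)\ge\frac12N^{-\delta}n(0)\exp(\int_0^tr)$ for $t\le3\ell$, which gives a).

For b), put $k=N^{-2\delta}n_x(0)$ and $I=U_ck/2\ge N^{4\delta}/2$.
By a), we may stop the process if $n_x$ falls below $k$.
Until $n':=n_{x+y_c}$ reaches $I/2$, mutations increase it at rate at least $U_c(n_x-n')\ge I$.
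Selection only increases it, and resampling contributes a martingale whose variance grows at rate at most $\gamma I$.
By Chebyshev's inequality, $n'$ reaches $I/2$ within one unit of time with probability $1-O(1/I)$.
\end{proof}

For upper bounds, we give every initial individual a \emph{label} $g$ with a \emph{nominal fitness} $x_g$ that is at least its true fitness.
Offspring inherit labels.
A mutation of class $c$ changes the label $g$ to a new label $gc$, with $x_{gc}=x_g+y_c$.
Let $z_g$ be the number of individuals with label $g$, and set
\[
I_g(\tau):=\ex{z_g}_\tau+b(\tau)-x_g\tau,\qquad
\alpha_{gc}:=\inf\{\tau\ge0:\ex{U_cz_g}_\tau\ge-\delta\}.
\]

\begin{lem}[Upper bounds]\label{lem:upper}
Each of the following holds with probability $1-O(\ell N^{-\delta})$.
\begin{enumerate}[label=\alph*)]
\item For an initial label $g$, we have $I_g(\tau)\le I_g(0)+\delta$ for all $\tau$.
The same holds for the set of individuals of fitness less than $x$, with nominal fitness $x$.
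\item The label $gc$ does not appear before time $\alpha_{gc}\wedge2$.
\item For a given constant $A$, if $I_g\le A$ on $[0,2]$, then on $[0,2]$
\[
I_{gc}\le A-1+\eps D_c-\alpha_{gc}+\delta .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Replacements contribute the drift $\sum_i(X_i-m)\le(x_g-m)z_g$ to $z_g$, where the sum runs over the individuals with label $g$.
Put $Z_g(t)=z_g(t)\exp\int_0^t(m-x_g)$, so that $I_g=\ex{Z_g}$.
No mutation enters an initial label, or the set of individuals of fitness less than $x$.
In these cases $Z_g$ is a non-negative supermartingale, and a) is the maximal inequality.

Before $\alpha_{gc}$, the label $gc$ is created at rate less than $N^{-\delta}$, which gives b).
The drift of $Z_{gc}$ is at most $U_cZ_ge^{-y_ct}$.
So, from time $\alpha_{gc}\ell$ until $Z_g$ exceeds $N^A$, the process $Z_{gc}(t)+U_cN^Ae^{-y_ct}/y_c$ is a non-negative supermartingale.
Since $y_c\ge1$, part c) follows from b) and the maximal inequality.
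\end{proof}

\section{One round of sweeps}\label{sec:round}

This section makes the recursion \eqref{eq:recursion} rigorous.
We observe the population shortly before a group of mutants arrives, when the group is still too small to mutate.
Fix
\[
J=20,\qquad H=14,\qquad M=50,\qquad a=\eps H,\qquad K=\lceil N^{1-a}\rceil .
\]

\begin{defin}[Fronts]
A population is a \emph{front at $x$} if all fitnesses lie in $x+\eps\mathbb{Z}$ and
\begin{enumerate}[label=\roman*)]
\item $\Xmax\le x+\eps J$,
\item at most $K$ individuals have fitness greater than $x-1+\eps J$,
\item at least $N/2$ individuals have fitness at least $x-1-\eps J$.
\end{enumerate}
Its \emph{profile} is given by $n_{x+\eps j}=N^{1-a+\eps u_j}$ for $0\le j\le J$, so that $-\infty\le u_j\le o(1)$.
We also set
\[
u_{-1}:=0,\qquad \Phi(\tau):=\max_{0\le j\le J}(u_j+j\tau).
\]
\end{defin}

For $-1\le j\le J$ and $c\in\cC$, put
\[
d_{jc}:=u_j+D_c,\qquad f_{jc}:=2d_{jc}+j+w_c .
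\]
Given $\kappa>0$, call the pair $(j,c)$ \emph{early} if $j\ge0$ and $d_{jc}\ge\kappa$, and \emph{late} if $d_{jc}<u_0-\kappa$.
With $\max\emptyset=-\infty$, define
\begin{align*}
f_k^-&:=\max\{f_{jc}:(j,c)\text{ early},\ j+w_c\ge k\},\\
f_k^+&:=\max\{f_{jc}:(j,c)\text{ not late},\ j+w_c\ge k\},\qquad F:=f^+_{-1}.
\end{align*}

\begin{prop}[One round]\label{prop:round}
There is an absolute constant $C_1\ge4$ such that the following holds whenever $\kappa:=C_1\rho\le1/20$.
Start from a front at $0$ with $u_0\ge-1/10$ and $F=f_0^-$.
Let $T$ be the first rescaled time at which $K$ individuals have fitness greater than $\eps J$, and define $u'_k$ by $\ex{n_{1+\eps k}}_T=1-a+\eps u_k'$.
Then, with high probability:
\begin{enumerate}
\item $|T-1-\eps(\Phi(1)-F)|\le\kappa\eps$;
\item $f_k^--F-\kappa\le u_k'\le\max\{f_k^+-F+\kappa,\,-M\}$ for all $k\ge0$;
\item $\Xmax\le1+\eps(j^*+12)$ up to time $T$, where $j^*:=\max\{j:u_j>-M\}$;
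\item at time $T$, at least $N/2$ individuals have non-negative fitness, and $\Xmin\ge-3$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemmas~\ref{lem:lower} and~\ref{lem:upper} boundedly often and work on the intersection of the resulting events.
The constants $C$ do not depend on $C_1$, which is chosen large compared with all of them.
Note that $0\le F\le51$, that $\Phi\ge u_0\ge-1/10$, and that indices with $u_j\le-M$ do not contribute to $\Phi$ on $[0,2]$.

\medskip\noindent\emph{Step 1: lower bounds on $b$.}
For $j\ge0$ with $u_j>-M$, Lemma~\ref{lem:lower}a) gives
\begin{equation}\label{eq:parentlower}
\ex{n_{\eps j}}_\tau\ge1-a+\eps(u_j+j\tau)-b(\tau)-2\delta .
\end{equation}
It also gives $\ex{n_{-1-\eps J}}_\tau\ge1-(1+\eps J)\tau-b(\tau)-3\delta$.
All counts are at most $N$, so
\begin{equation}\label{eq:blower}
b(\tau)\ge-\tau-C\rho\eps\quad(\tau\le2a),\qquad b(\tau)\ge-a+\eps\Phi(\tau)-2\delta\quad(\tau\le2).
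\end{equation}

\medskip\noindent\emph{Step 2: the initial labels.}
Give the label $j\in\{0,\dots,J\}$ to the individuals of fitness $\eps j$.
Give the label $-1$, of nominal fitness $-\eps$, to those with fitness in $(-1+\eps J,0)$.
Give the label $\circ$, of nominal fitness $-1+\eps J$, to the rest.
By Lemma~\ref{lem:upper}a),
\begin{equation}\label{eq:parentupper}
I_\circ\le1+\delta,\qquad I_j\le1-a+\eps u_j+2\delta\quad(-1\le j\le J).
\end{equation}
Lemma~\ref{lem:upper}c) and \eqref{eq:blower} show that $I_{\circ c}\le C\eps$ and $\ex{z_{\circ c}}\le C\eps$ on $[0,2]$.
By Lemma~\ref{lem:upper}b), individuals with a label $\circ c$ do not mutate before time $2$.

\medskip\noindent\emph{Step 3: upper bounds for the mutants.}
Write $d=d_{jc}$. From \eqref{eq:blower} and \eqref{eq:parentupper},
\begin{align}
\ex{U_cz_j}_\tau&\le\tau-a+\eps d+C\rho\eps&&(\tau\le2a),\label{eq:supply1}\\
\ex{U_cz_j}_\tau&\le\eps(d-u_0+J\tau)+C\delta&&(\tau\le2).\label{eq:supply2}
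\end{align}
Lemma~\ref{lem:upper}c) gives $I_{jc}\le-a+\eps d-\alpha_{jc}+3\delta$. There are three cases.
\begin{itemize}
\item If $(j,c)$ is not late, then $d\ge-1$, and \eqref{eq:supply1} gives $\alpha_{jc}\ge a-\eps d-C\rho\eps$.
Hence $I_{jc}\le-2a+2\eps d+C\rho\eps$.
\item If $(j,c)$ is late, then \eqref{eq:supply2} gives $\alpha_{jc}\ge(\kappa-C\rho)/J\ge(H+101)\eps$, since $C_1$ is large.
Hence $I_{jc}\le-2a-100\eps$.
\item If $u_j\le-M$, then \eqref{eq:supply2} gives $\alpha_{jc}\ge2$, and the label $jc$ does not appear before time $2$.
\end{itemize}
Define the increasing functions
\[
e_{jc}(\tau):=\tau-a+\eps\big(2d_{jc}+(j+w_c)\tau-\Phi(\tau)\big).
\]
For $|s|\le100$, they satisfy
\begin{equation}\label{eq:e}
\big|e_{jc}(1+\eps s)-(1-a)-\eps(s+f_{jc}-\Phi(1))\big|\le C\eps^2 .
\end{equation}
If $(j,c)$ is not late, the second bound in \eqref{eq:blower} yields
\begin{equation}\label{eq:childupper}
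\ex{z_{jc}}_\tau\le e_{jc}(\tau)+C\rho\eps\qquad(\tau\le2).
\end{equation}
For late pairs, the same holds with $2d_{jc}$ replaced by $-100$.
This replaces $f_{jc}$ by a number that is at most $-68$.

\medskip\noindent\emph{Step 4: upper bounds on $b$.}
Let $\tau_1:=1+\eps(\Phi(1)-F+1)$.
By \eqref{eq:e} and \eqref{eq:childupper}, every label $jc$ has $\ex{z_{jc}}\le1-a+2\eps$ on $[0,\tau_1]$.
Since $H=14$ and $D_c\le9$, Lemma~\ref{lem:upper}b) shows that no individual with such a label mutates before $\tau_1$.
Up to $\tau_1$, at least $N/2$ individuals therefore carry one of the initial labels.
Together with \eqref{eq:parentupper}, this gives
\[
b(\tau)\le\max\big\{(-1+\eps J)\tau,\ -a-\eps\tau,\ -a+\eps\Phi(\tau)\big\}+C\delta\qquad(\tau\le\tau_1).
\]
In particular,
\begin{equation}\label{eq:bupper}
b(\tau)\le-\tau+C\rho\eps\quad(\tau\le a),\qquad b(\tau)\le-a+\eps\Phi(\tau)+C\delta\quad(1/2\le\tau\le\tau_1).
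\end{equation}

\medskip\noindent\emph{Step 5: lower bounds for the mutants.}
Let $(j,c)$ be early and $k=j+w_c$.
Put $\sigma=a-\eps d_{jc}+C_2\rho\eps$, where $C_2$ is a large absolute constant.
If $C_1\ge C_2$, then $0\le\sigma\le a$.
By \eqref{eq:parentlower} and \eqref{eq:bupper},
\[
\ex{U_cn_{\eps j}}_\sigma\ge\eps d_{jc}-a+\sigma-C\rho\eps\ge6\delta .
\]
Apply part b) of Lemma~\ref{lem:lower} at $\sigma$, and then part a) at $\sigma'$.
For $1/2\le\tau\le\tau_1$, we obtain from \eqref{eq:blower} and \eqref{eq:bupper} that
\begin{equation}\label{eq:childlower}
\ex{n_{1+\eps k}}_\tau\ge(1+\eps k)(\tau-\sigma')-b(\tau)+b(\sigma')\ge e_{jc}(\tau)-C\rho\eps .
\end{equation}

\medskip\noindent\emph{Step 6: conclusion.}
Individuals of fitness greater than $\eps J$ carry a label $jc$ or $\circ c$, and the latter are negligible by Step~2.
The maximum $F$ is attained at an early pair.
So \eqref{eq:e}, \eqref{eq:childupper} and \eqref{eq:childlower} give
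\[
|T-1-\eps(\Phi(1)-F)|\le C\rho\eps .
\]
This proves 1.\ and shows that $T\le\tau_1$.
Evaluating the same three estimates at $T$ proves 2.
Point 3.\ follows from the third case of Step~3 and the absence of second mutations.

An individual of negative fitness carries one of the labels $\circ$, $-1$, $\circ c$ or $jc$.
At time $T$, \eqref{eq:blower} and \eqref{eq:parentupper} give $\ex{z_\circ}\le C\eps$ and $\ex{z_{-1}}\le1-\eps/2$.
The other two kinds of labels also have $o(N)$ members.
Finally, by Lemma~\ref{lem:upper}a), the number of individuals of fitness less than $-3$ is at most $N^{1+\delta-3T-b(T)}<1$.
This proves 4.
\end{proof}

We also need to know how the first front forms.

\begin{lem}[The first front]\label{lem:first}
Let $\kappa=C_1\rho\le1/20$, enlarging $C_1$ if necessary.
Start from a population that is nearly monomorphic at $0$, and define $T$ as above.
With high probability, $T\le1$ and $\Xmax\le y_3$ up to time $T$, and at time $T$ the population is a front at $y_3$ with $u_0\ge-\kappa$ and $u_j=-\infty$ for $j\ge1$.
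\end{lem}
\begin{proof}
Label the individuals by their fitness.
Lemma~\ref{lem:lower}a), applied to $n_0=N$, gives $b\ge-2\delta$.
By Lemma~\ref{lem:upper}, the labels of nominal fitness $y_c$ have at most $N^{\eps D_c+y_c\tau+C\delta}$ members at time $\tau$.
Let $\tau_0=1-\eps(H+D_3+12)$.
As in Step~4 above, these labels produce no further mutation before $\tau_0+\eps$, and $b\le C\delta$ until then.
Lemma~\ref{lem:lower}b) at $\sigma=0$, followed by a), gives
\[
\ex{n_{y_3}}_\tau\ge\eps D_3+y_3\tau-C\delta\qquad(1/2\le\tau\le\tau_0+\eps).
\]
Now $D_3+w_3$ exceeds $D_c+w_c$ by more than $3$ for $c=1,2$.
Hence $|T-\tau_0|\le C\rho\eps$, and at least $K/2$ individuals have fitness $y_3$ at time $T$.
\end{proof}

\section{The cycle of two rounds}\label{sec:cycle}

We now iterate Proposition~\ref{prop:round} and prove the first part of Theorem~\ref{theo:expansion}.
The key point is that errors do not accumulate: the accuracy of the profile after a round does not depend on its accuracy before the round.

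\begin{defin}[Types of fronts]
Let $0<\beta\le1/10$. A front with $u_0\ge-\beta$ is
\begin{itemize}
\item of \emph{type} $\mathrm{I}(\beta)$ if $u_j\le-5+\beta$ for $1\le j\le7$ and $u_j\le-M$ for $j\ge8$;
\item of \emph{type} $\mathrm{II}(\beta)$ if $|u_j+2|\le\beta$ for $1\le j\le12$ and $u_j\le-M$ for $j\ge13$.
\end{itemize}
A front of type $\mathrm{I}(\beta)$ is \emph{free} if $u_1\le-M$, and \emph{burdened} if $u_7\ge-5-\beta$.
\end{defin}

\begin{lem}\label{lem:types}
Let $\kappa=C_1\rho\le1/20$ and $\beta\le1/10$.
Start from a front at $x$, and let $T$ be as in Proposition~\ref{prop:round}, after a shift by $x$.
The following statements hold with high probability.
In each case, $1/2\le T\le2$ and points 3.\ and 4.\ of Proposition~\ref{prop:round} hold, and the stated values of $T$ are correct up to an error of $C(\beta+\kappa)\eps$.
\begin{enumerate}
\item Let $\cC=\{1,2,3\}$. A front of type $\mathrm{I}(\beta)$ leads to a front of type $\mathrm{II}(2\kappa)$ at $x+1$.
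We have $T\approx1-\eps(16+2\theta)$ if the initial front is free, and $T\approx1-\eps(14+2\theta)$ if it is burdened.
\item Let $\cC=\{1,2,3\}$. A front of type $\mathrm{II}(\beta)$ leads to a front of type $\mathrm{I}(2\kappa)$ at $x+1+12\eps$, and $T\approx1-\eps(14+2\theta)$.
If $|\theta|>2\beta+2\kappa$, the new front is free for $\theta<0$ and burdened for $\theta>0$.
\item Let $\cC=\{3\}$. A free front of type $\mathrm{I}(\beta)$ leads to a free front of type $\mathrm{I}(2\kappa)$ at $x+1+12\eps$, and $T\approx1-\eps(14+2\theta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $x=0$.
In all three cases, $j^*+12$ exceeds the index of the new base ($0$ or $12$) by at most $J$.
So points 3.\ and 4.\ of Proposition~\ref{prop:round} and the definition of $T$ show that the new state is a front at the stated position.
It remains to compute $F$, $f_k^\pm$ and $\Phi(1)$.
We use $|D_c-D_c^0-\theta|\le\eps$ and $4\eps\le\kappa$.

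\emph{Point 1.}
The pairs $(0,c)$ are early, and up to errors of $2\eps$,
\[
(f_{01},f_{02},f_{03})=2u_0+2\theta+(16,11,14).
\]
The pairs $(-1,c)$ have values $2\theta+(15,10,13)$, again up to $2\eps$.
For $1\le j\le7$, the pairs $(j,2)$ and $(j,3)$ are late, and $f_{j1}\le13+2\theta+2\beta+2\eps$.
All pairs with $j\ge8$ are late.
It follows that
\[
F=f_0^-=f_{01},\qquad f_k^-=f_k^+=f_{03}\quad(1\le k\le12),\qquad f_k^+=-\infty\quad(k\ge13).
\]
The unknown $u_0$ cancels in the difference: $|f_{03}-F+2|\le4\eps$.
Hence the new front is of type $\mathrm{II}(2\kappa)$.
Up to an error of $\beta$, $\Phi(1)$ equals $0$ for a free front and $-5+7=2$ for a burdened one.
This gives the values of $T$.

\emph{Point 2.}
For $1\le j\le12$, up to errors of $\beta+\eps$,
\[
(d_{j1},d_{j2},d_{j3})=\theta+(6,0,-1).
\]
Thus $(j,1)$ is early and $(j,3)$ is late.
For fixed $c$, the value $f_{jc}$ is increasing in $j\in\{1,\dots,12\}$, because $4\beta<1$.
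The pairs with $j\le0$ have $j+w_c\le12$ and $f_{jc}\le17$, and those with $j\ge13$ are late.
Therefore
\[
F=f_0^-=f_{12}^-=f_{12,1},\qquad f_k^+\le f_{12,2}\quad(13\le k\le19),\qquad f_k^+=-\infty\quad(k\ge20).
\]
Here $u_{12}$ cancels: $|f_{12,2}-F+5|\le4\eps$.
The profile at $1+12\eps$ is $(u'_{12+j})_j$, so the new front is of type $\mathrm{I}(2\kappa)$.

If $\theta>2\beta+2\kappa$, the pair $(12,2)$ is early.
Then $f_{19}^-=f_{12,2}$, and the new front is burdened.
If $\theta<-2\beta-2\kappa$, all pairs $(j,2)$ with $j\ge1$ are late.
Then $f_{13}^+=-\infty$, and the new front is free.
Finally, $\Phi(1)=10$ and $F=24+2\theta$, up to errors of $C(\beta+\kappa)$.

\emph{Point 3.}
All pairs with $j\ge1$ are late.
Hence $F=f_0^-=f_{12}^-=f_{03}$ and $f_{13}^+=-\infty$.
Moreover, $\Phi(1)=u_0$ and $F=2u_0+2D_3+12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:expansion}, part 1]
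We use two tolerances: a coarse one $\eta_0:=1/(40C_1)$ and a fine one $\eta_1:=\eps$.
Choose $\eps_0(\theta)\le\eta_0$ so small that the corresponding values of $\kappa$ satisfy
\[
\kappa_0=C_1(\eta_0+\eps)\le1/20,\qquad \kappa_1=2C_1\eps\le|\theta|/10 .
\]
The stopping times that delimit the rounds do not depend on the tolerance.

Let $\cC=\{1,2,3\}$, and fix $t\in[\ell^3,N^{\eps\eta_0/3}]$.
After the time given by Lemma~\ref{lem:first}, group the rounds into \emph{cycles} of two, and consider the first $n:=\lceil t/\ell\rceil$ cycles.
Apply Lemmas~\ref{lem:first} and~\ref{lem:types} with the coarse tolerance, using the strong Markov property.
Outside an event of probability at most $(2n+1)N^{-\eps\eta_0/2}\le N^{-\eps\eta_0/6}$, the fronts alternate between the types $\mathrm{I}(1/10)$ and $\mathrm{II}(1/10)$ throughout these cycles.
Each cycle then takes a rescaled time between $1$ and $4$ and advances the front by exactly $2+12\eps$.
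During a round that starts from a front at $x$, we have
\begin{equation}\label{eq:sandwich}
x-5\le\Xmin\le\Xmax\le x+2 .
\end{equation}

Next, start from any front of type $\mathrm{I}(1/10)$ and apply Lemma~\ref{lem:types} to four consecutive rounds with the fine tolerance.
With probability at least $1-4N^{-\eps^2/2}$, the first round ends in type $\mathrm{II}(2\kappa_1)$.
As $|\theta|>6\kappa_1$, the second then ends in type $\mathrm{I}(2\kappa_1)$, free if $\theta<0$ and burdened if $\theta>0$.
The third and fourth rounds together take the rescaled time
\begin{equation}\label{eq:cycle}
2-\eps\big(30+4\theta-2\cdot\mathbf{1}_{\{\theta>0\}}\big),
\end{equation}
up to an error of $C\eps^2$.
By Markov's inequality, outside an event of probability $O(\ell N^{-\eps^2/2})$, at most $1+n/\ell$ of the first $n$ cycles violate \eqref{eq:cycle}.
These exceptions and the constants in \eqref{eq:sandwich} cause a relative error of $O(1/\ell)$.
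The quotient of $2+12\eps$ and \eqref{eq:cycle} is $1+\eps V$ up to $C\eps^2$, which proves the claim.

For $\cC=\{3\}$, the argument is the same with point 3.\ of Lemma~\ref{lem:types}.
Each round advances the front by $1+12\eps$ and typically takes the rescaled time $1-\eps(14+2\theta)$.
This gives $V=26+2\theta$.
\end{proof}

\section{The long-run speed}\label{sec:longrun}

At fixed $N$, the population eventually leaves the cycle of Section~\ref{sec:cycle}.
We show that a mutation of effect $Y$ brings it back, whatever has happened before.
Throughout this section, $L:=\ell^3$ and $U:=\sum_cU_c\le3N^{-1+9\eps}$.
The following three lemmas concern the process with the admissible measure $\nu$ alone, started from an arbitrary state.

\begin{lem}[Growth of the maximum]\label{lem:max}
For $k\ge1$, we have $\P\big(\sup_{t\le1}\Xmax(t)\ge\Xmax(0)+k\big)\le N^{3-k/5}$.
In particular, $(\Xmax(t)-\Xmax(0))^+$ has $L^2$ norm at most $C(1+t)$.
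\end{lem}

\begin{lem}[The lead]\label{lem:lead}
For each $t\ge1$, we have $\P\big(\Xmax(t)-m(t)>2L^2\big)=O(1/L)$.
\end{lem}

\begin{lem}[A large sweep]\label{lem:sweep}
Suppose that $\Xmax-m\le2L^2$, and let $\ell^{15}\le Y\le\ell^{16}$.
At time $0$, raise the fitness of a uniformly chosen individual by $Y$, and call its new fitness $x^*$.
With probability $1-O(1/L)$, the population is nearly monomorphic at $x^*$ at time $t_*:=L\ell/Y$.
\end{lem}

Two of the proofs use the same computation.
Let $A$ be the set of individuals of fitness greater than $x$, or the set of those of fitness at least $x$, and let $n=|A|$.
For a function $\varphi\ge0$, let $W$ be the average of $\varphi_i:=\varphi(X_i)$ over $A$, with $W=0$ if $A$ is empty.
We claim that
\begin{equation}\label{eq:W}
\text{replacements contribute at most }(\Xmax-x)^+\,W\text{ to the drift of }W.
\end{equation}
Indeed, replacements within $A$ contribute
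\[
\frac1{Nn}\sum_{i,i'\in A}(X_i-X_{i'})^+(\varphi_i-\varphi_{i'})\le\frac nN(\Xmax-x)W .
\]
If $i\in A$ replaces an individual outside $A$, then $W$ changes by $(\varphi_i-W)/(n+1)$.
These changes sum to zero over $i\in A$, so only the part of the rate that depends on $i$ matters.
This contributes
\[
\frac{N-n}{N}\sum_{i\in A}(X_i-x)\frac{\varphi_i-W}{n+1}\le\frac{N-n}N(\Xmax-x)W .
\]
Finally, individuals outside $A$ replace all members of $A$ at the same rate.
This contributes zero if $n\ge2$ and a non-positive amount if $n=1$.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $\Xmax(0)=0$, $A=\{i:X_i>0\}$ and $\varphi(x)=N^{x/4}$.
A mutation multiplies $\varphi$ by at most $N^{1/2}$.
So mutations within $A$ contribute at most $UN^{1/2}W\le W$ to the drift of $W$, and mutations entering $A$ contribute at most $NUN^{1/2}\le N$.
Stop the process when $\Xmax\ge k$.
By \eqref{eq:W} and Gronwall's lemma, the stopped process satisfies $\E W(1)\le Ne^{k+1}$.
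At the stopping time, $W\ge N^{k/4-1}$, and Markov's inequality gives the first claim.
The second follows by summing over unit intervals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lead}]
By the Markov property, we may take $t=1$ and $\Xmax(0)=0$.
Let $n=n_0\ge1$ and $r=N^{-1}\sum_i(-X_i)^+$, and let $\zeta$ be the first time at which $r\le L$.
Before $\zeta$, the count $n$ jumps down at rate $\tilde\gamma n$ and up at rate at least $(\tilde\gamma+L)n$.
Thus $(\gamma/(\gamma+L))^n$ is a supermartingale up to $\zeta$, and $n$ hits $0$ before $\zeta$ with probability at most $\gamma/L$.
By \eqref{eq:inverse} and a direct check at $n=1$, the process $e^{Lt/3}\mathbf{1}_{\{n\ge1\}}/n$ is also a supermartingale up to $\zeta$.
Hence
\[
\P(\zeta>1)\le\gamma/L+Ne^{-L/3}=O(1/L).
\]
Selection and mutation can only decrease $r$, so $r$ is a supermartingale.
Therefore $r(1)\le L^2$ with probability $1-O(1/L)$.
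To conclude, use $-m\le r$ and Lemma~\ref{lem:max} with $k=20$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Shift the fitnesses so that $\Xmax=0$ before the mutation.
By Markov's inequality, $x^*\ge Y-L^3\ge Y/2$ with probability $1-O(1/L)$, and we condition on such a value.
Call the descendants of the mutant \emph{new}, and all other individuals \emph{old}.
Stop the process when the supermartingale $r=N^{-1}\sum_i(-X_i)^+$ exceeds $L^3$, or when some lineage acquires its second mutation after time $0$.
Since $r(0)\le2L^2$, the first event has probability $O(1/L)$.

Before stopping, old individuals have fitness at most $2$ and reproduce at rate at most $\gamma+2+r\le2L^3$.
As $L^3t_*\le\ell^{-2}$, the expected number of old individuals with one mutation is at most $2NUt_*$ on $[0,t_*]$.

The new individuals form the set $A=\{i:X_i\ge x^*\}$.
Let $W_c$ be the proportion of them with fitness $x^*+y_c$.
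By \eqref{eq:W}, the drift of $W_c$ is at most $2W_c+U_c$ before stopping.
Hence $\E W_c\le2U_ct_*$ on $[0,t_*]$.
It follows that a second mutation occurs before $t_*$ with probability $O(NU^2)$.
It also follows that $W_c(t_*)\le U_c$ with probability $1-O(t_*)$.

It remains to show that the new individuals have taken over by time $t_*$.
Their number $n$ jumps down at rate $\gamma n(1-n/N)$ and up at rate at least $(\gamma+Y/3)\,n(1-n/N)$.
So it hits $0$ with probability at most $3\gamma/Y$.
Define
\[
G(n):=\sum_{k=n\vee1}^{N-1}\frac{N}{k(N-k)} .
\]
For $1\le n<N$, the drift of $G(n)$ is at most $-(\gamma+Y/3)+2\gamma\le-Y/4$, and $G(1)\le3\ell$.
The expected time until $n\in\{0,N\}$, or until stopping, is therefore at most $12\ell/Y$.
This time exceeds $t_*$ with probability at most $12/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:expansion}, part 2]
Start from the monomorphic state $0$.
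Mutations of effect $Y$ occur at the points $s_1<s_2<\dots$ of a Poisson process of rate $R$.
Between these points, the population evolves with the mutation measure $\nu$.
We have $0\le\Xmin\le\Xmax$, and $\Xmax(s_n-)$ is at most the sum of all mutational effects up to $s_n$, which is a sum of $n$ i.i.d.\ integrable variables.
Lemma~\ref{lem:speed} and uniform integrability give
\begin{equation}\label{eq:skeleton}
v=\lim_{n\to\infty}\frac Rn\,\E\,\Xmin(s_n-)=\lim_{n\to\infty}\frac Rn\,\E\,\Xmax(s_n-).
\end{equation}

Put $v_\pm:=(1+\eps V\pm C_0\eps^2)/\ell$ and $\Delta_n:=s_{n+1}-s_n$.
For $n\ge2$, let $\mathcal{G}_n$ be the event that $\Delta_{n-1}\ge1$, that $2\ell^3\le\Delta_n\le\ell/R$, and that
\begin{align*}
\Xmin(s_{n+1}-)-\Xmin(s_n-)&\ge v_-(\Delta_n-t_*),\\
\Xmax(s_{n+1}-)-\Xmax(s_n-)&\le Y+v_+\Delta_n .
\end{align*}
Condition on the points $(s_k)_k$, and suppose that the conditions on $\Delta_{n-1}$ and $\Delta_n$ hold.
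Apply Lemma~\ref{lem:lead} on $[s_{n-1},s_n)$, Lemma~\ref{lem:sweep} on $[s_n,s_n+t_*]$, and part~1 of the theorem on $[s_n+t_*,s_{n+1})$.
The last step is allowed because $\ell/R\le N^{\eps\eta_0/3}$.
Since $\Xmin(s_n-)\le x^*\le\Xmax(s_n-)+Y$, both inequalities hold with conditional probability $1-O(1/L)$.
As $R\le\ell^{-20}$, we obtain $\P(\mathcal{G}_n^c)=O(1/L)$.

The increments of $\Xmin$ are non-negative, so
\[
\E\big[\Xmin(s_{n+1}-)-\Xmin(s_n-)\big]\ge(1-o(1))\,v_-/R .
\]
For $\Xmax$, we use Lemma~\ref{lem:max} and the Cauchy--Schwarz inequality on $\mathcal{G}_n^c$ to get
\[
\E\big[\Xmax(s_{n+1}-)-\Xmax(s_n-)\big]\le Y+v_+/R+O\big(L^{-1/2}/R\big).
\]
Both $RY$ and $L^{-1/2}$ are $o(1/\ell)$.
By \eqref{eq:skeleton}, it follows that $\ell v_--o(1)\le\ell v\le\ell v_++o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\theta=\eta_0/20\le1/20$.
Fix $\eps\le\min\{\eps_0(\theta),\eps_0(-\theta),1/100\}$ with $2C_0\eps\le1/10$, and put
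\[
\nu=\sum_{c=1}^3N^{-1+\eps(D_c^0-\theta)}\,\delta_{y_c}+N^{-1-\eps\eta_0/5}\,\delta_{2\ell^{15}},
\qquad\lambda=N^{2\eps\theta},\qquad N'=\lceil\lambda N\rceil .
\]
Let $\nu_0$ be the restriction of $\nu$ to $\{y_3,2\ell^{15}\}$.
Theorem~\ref{theo:expansion} with the parameter $-\theta$ gives
\[
1+20.8\,\eps\le\ell\,v(N,\nu)\le1+21.1\,\eps,\qquad \ell\,v(N,\nu_0)\ge1+25.8\,\eps .
\]
For $(N,\lambda\nu)$, the first three atoms have $D_c=D_c^0+\theta$.
For $(N',\nu)$, they have
\[
D_c=\frac{\log(N'U_c)}{\eps\log N'}=\frac{D_c^0+\theta}{1+2\eps\theta}+o(1),
\]
which is within $\eps$ of $D_c^0+\theta$.
In both cases, the large mutations occur at total rate $(1+o(1))N^{-\eps\eta_0/10}$, and their effect lies in the permitted range.
Theorem~\ref{theo:expansion} with the parameter $+\theta$, together with $\log N'\ge\ell$, now gives
\[
\ell\,v(N,\lambda\nu)\le1+20.2\,\eps,\qquad \ell\,v(N',\nu)\le1+20.2\,\eps .
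\]
All three claims follow with $c_0=\eps/3$.
\end{proof}

\end{document}
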